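\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Hypersurfaces omitted by the Gauss map]{On the number of hypersurfaces omitted by the Gauss map of a complete minimal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the largest number of hypersurfaces of degree $d$ in general position omitted by the Gauss map of a complete non-flat minimal surface in $\RR^m$ has order of growth exactly $d^{m-3}$. The previous upper bound had order $d^{2m-5}$. For pseudo-algebraic surfaces of bounded genus and $m\geq 4$, we also find the leading constant. The upper bound comes from a Wronskian in an auxiliary degree, chosen to balance its size against its vanishing along the hypersurfaces. The lower bound comes from rational curves of small regularity on quadrics. The same Wronskian gives a second main theorem for arbitrary non-constant entire curves, with an asymptotically optimal truncation level and a total defect bounded independently of $d$.
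\end{abstract}

\maketitle

\section{Introduction}

Fujimoto's theorem \cite{Fuj88}, which sharpened work of Osserman and of Xavier \cite{Xav}, states that the normals to a complete non-flat minimal surface in $\RR^3$ miss at most four directions. To describe the situation in higher codimension, let $x=(x_1,\ldots,x_m):M\to\RR^m$ be a conformal minimal immersion of a connected Riemann surface. Its {\it Gauss map} is the holomorphic map
\[
G=(\partial x_1:\cdots:\partial x_m):M\to\PP^{m-1}.
\]
It takes values in the smooth quadric $Q_{m-2}=\{y_1^2+\cdots+y_m^2=0\}$, and it is constant exactly when the surface is flat.

Hypersurfaces $D_1,\ldots,D_q\subset\PP^r$ are in {\it $N$-subgeneral position} on a subvariety $V$ if no point of $V$ lies on more than $N$ of them. They are in {\it general position} if this holds with $V=\PP^r$ and $N=r$. The following was proved by Fujimoto for linearly non-degenerate Gauss maps, and by Ru in general.

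\begin{theorem}[\cite{Fuj90,Ru91}]
\label{FR}
The Gauss map of a complete non-flat minimal surface in $\RR^m$ omits at most $m(m+1)/2$ hyperplanes in general position.
\end{theorem}

Fujimoto showed that this is sharp for odd $m$; for even $m$, see the recent work of Katsuta \cite{Kat}.

We study the same problem for hypersurfaces of higher degree. Let $q_m(d)$ be the largest number of hypersurfaces of degree $d$ in general position in $\PP^{m-1}$ omitted by the Gauss map of a complete non-flat minimal surface in $\RR^m$. For entire curves the degree plays no role: by Eremenko and Sodin \cite{ES}, the total defect of a non-constant entire curve in $\PP^n$, with respect to hypersurfaces in general position not containing it, is at most $2n$. For Gauss maps, Huynh \cite{Huy} showed that even one {\it generic} hypersurface of large degree cannot be omitted (see also \cite{CRY}).

When only general position is assumed, however, the known bounds deteriorate with $d$. Such bounds were obtained for maps from complete K\"ahler manifolds by Ru and Sogome \cite{RS} and by Thai and Quang \cite{TQ}, among others, and for surfaces of finite total curvature by Quang, Thai, and Thoan \cite{QTT}. For arbitrary complete minimal surfaces, the best result we know is due to Quang. We write $h_V$ for the Hilbert function of a projective variety $V$.

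\begin{theorem}[\cite{Qua}]
\label{Quang}
Let $G$ be the Gauss map of a complete non-flat minimal surface in $\RR^m$, let $V$ be the Zariski closure of its image, and let $k=\dim V$. If $G$ omits $q$ hypersurfaces in $N$-subgeneral position on $V$, and $d$ is the least common multiple of their degrees, then
\[
q\leq \frac{(2N-k+1)\,h_V(d)\,(h_V(d)+2d-1)}{2d(k+1)}.
\]
\end{theorem}

The Hilbert function of $Q_n$ is
\[
H_n(k)=\binom{k+n}{n}+\binom{k+n-1}{n}\sim\frac{2k^n}{n!},
\]
so Theorem \ref{Quang} gives $q_m(d)=O(d^{2m-5})$. This leaves open the true dependence on $d$. To our knowledge, it was not even known whether $q_m(d)$ is bounded for fixed $m\geq4$.

Our main result determines the order of growth of $q_m(d)$, and gives the leading constant for a natural class of surfaces. Following \cite{KKM,Kaw}, we call a complete minimal surface {\it pseudo-algebraic of genus $g$} if $M$ is an unramified covering of $\overline M\setminus E$, with $\overline M$ compact of genus $g$ and $E$ finite, and the forms $\partial x_i$ are pulled back from meromorphic forms on $\overline M$. Complete surfaces of finite total curvature are of this kind \cite{CO}. Let $q_{m,g}(d)$ be defined like $q_m(d)$, using only pseudo-algebraic surfaces of genus at most $g$.

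\begin{theorem}
\label{main}
Let $m\geq4$ and $d\geq2$, and put $\gamma_m=\dfrac{2(m-1)}{(m-2)!}$.
\begin{enumerate}
\item[(a)] There is a complete non-flat minimal surface in $\RR^m$, pseudo-algebraic of genus $0$, whose Gauss map omits
\[
(m-1)\left(\left\lfloor\frac{2}{m-2}\binom{d+m-4}{m-3}\right\rfloor+2\right)
\]
smooth hypersurfaces of degree $d$ in general position. In particular,
\[
q_m(d)\geq\gamma_md^{m-3}.
\]
\item[(b)] We have
\[
q_m(d)\leq 2^{m-2}(m-1)\left(2+\frac{H_{m-2}(2d)-1}{d}\right).
\]
In particular, $q_m(d)\leq(4^{m-2}+o(1))\gamma_md^{m-3}$ as $d\to\infty$.
\item[(c)] For each fixed $g\geq0$, we have $q_{m,g}(d)\sim\gamma_md^{m-3}$ as $d\to\infty$.
\end{enumerate}
\end{theorem}

Thus, for $m\geq 4$, Theorem \ref{FR} has no extension to hypersurfaces with a bound independent of the degree. In $\RR^4$, for instance, we obtain
\[
3d+6\leq q_4(d)\leq 48d+72.
\]
The order $d^{m-3}$ is also correct for $m=3$ (Example \ref{ex3}). For unrestricted surfaces our two bounds differ asymptotically by the factor $4^{m-2}$, which we have not been able to remove. Part (c) suggests that the lower bound is the right one.

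\begin{conjecture}
For each $m\geq4$, we have $q_m(d)\sim\gamma_md^{m-3}$ as $d\to\infty$.
\end{conjecture}

Part (b) is a special case of a defect relation. Lift $x$ to the universal covering $\Omega$ of $M$, which is the plane or the unit disc, and put $F=\partial x/\partial z$. Let $D$ be a hypersurface not containing $G(M)$, and let $\nu(c)$ be the multiplicity of its pull-back at $c\in\Omega$. Given $L\geq1$, call $\eta\geq0$ {\it admissible} for $D$ if there is a subharmonic function $\psi\not\equiv-\infty$ on $\Omega$ such that
\begin{equation}
\label{adm}
\begin{gathered}
\psi\leq\eta\,(\deg D)\log\|F\|,\\
\psi(z)\leq\min\{\nu(c),L\}\log|z-c|+O(1)\quad\text{near each }c\in\Omega.
\end{gathered}
\end{equation}
Fujimoto's {\it non-integrated defect} \cite{Fuj83,Fuj85}, taken here on the universal covering, is $\delta^{[L]}(D)=1-\inf\eta$, where $\eta$ runs over the admissible numbers. It lies in $[0,1]$. It equals $1$ if $D$ is omitted, and it is at least $1-L/\mu$ if all non-zero multiplicities $\nu(c)$ are at least $\mu$.

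\begin{theorem}
\label{defect}
Let $G$ be the Gauss map of a complete non-flat minimal surface in $\RR^m$, $m\geq4$, and let $V\subset\PP^{m-1}$ be a subvariety containing its image. Let $D_1,\ldots,D_q$ be hypersurfaces of degrees at most $d$, in $N$-subgeneral position on $V$, none of which contains the image of $G$. Then, with $L=h_V(2d)-1$,
\[
\sum_{j=1}^q\delta^{[L]}(D_j)\leq 2^{m-2}N\left(2+\frac{L}{d}\right).
\]
\end{theorem}

For $V\subset Q_{m-2}$ we have $L<2^{m-2}h_V(d)$ by Lemma \ref{hilb}. The bound is therefore linear in $h_V(d)$, whereas that of Theorem \ref{Quang} is quadratic. Moreover, the least common multiple of the degrees is replaced by their maximum. For small $d$ the earlier bounds can be better.

The method also bears on the truncation level in the second main theorem. We use the standard notation $T_f(r)$ and $N_f^{[L]}(r,D)$ for the characteristic function and the counting function truncated at level $L$. The theorem of Eremenko and Sodin has no truncation. Quang and An \cite{QA} obtained the level $\binom{d+n}{n}-1$ in $\PP^n$, with a total defect of order $d^n$. Results combining an explicit level with a total defect independent of $d$, such as \cite{AP,DQ}, concern curves which are Zariski dense in a given variety. The next theorem applies to all non-constant curves at once.

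\begin{theorem}
\label{smt}
For $n\geq2$ and $\epsilon>0$ there is a constant $C(n,\epsilon)$ with the following property. Let $D_1,\ldots,D_q\subset\PP^n$ be hypersurfaces in general position, of degrees $d_j\leq d$, and let $L=\lfloor(1+\epsilon)\binom{d+n}{n}\rfloor$. If $f:\CC\to\PP^n$ is a non-constant holomorphic map whose image lies in no $D_j$, then
\[
(q-C(n,\epsilon))\,T_f(r)\leq\sum_{j=1}^q\frac{1}{d_j}N_f^{[L]}(r,D_j)+o(T_f(r))
\]
for $r$ outside a set of finite measure.
\end{theorem}

Example \ref{extrunc} shows that no such inequality holds at any level below $\frac{d}{d+n}\binom{d+n}{n}$, even if the constant is allowed to depend on $d$.

The upper bounds use the device, due to Corvaja and Zannier \cite{CZ} and brought into Nevanlinna theory by Ru \cite{Ru04}, of working with forms of an auxiliary degree $u\geq d$. The issue is the choice of $u$. If $u=d$, each hypersurface accounts for only one of the functions in the Wronskian. If $u$ is so large that Hilbert polynomials can be used, the Wronskian involves too many derivatives. We take $u$ proportional to $d$, and use a Macaulay-type inequality to see that a fixed proportion of the functions is then divisible by the equation of any given hypersurface. This proportion does not depend on the Zariski closure of the image. Completeness enters through an integrability argument of Yau \cite{Yau}, as in the work of Xavier \cite{Xav} and Fujimoto \cite{Fuj83}.

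For the lower bound we adapt the Horace method of Hirschowitz \cite{Hir} to quadrics. It produces smooth rational curves of degree comparable to $d^{m-3}$ on which hypersurfaces of degree $d$ cut out a complete linear system. Each point of such a curve is then its entire intersection with some hypersurface of degree $d$. In particular, the Gauss maps in our examples are not Zariski dense in $Q_{m-2}$.

\section{Proof of Theorem \ref{defect} and Theorem \ref{main}(b)}

In this section $\Omega$ is the plane or the unit disc, and $F:\Omega\to\CC^{r+1}\setminus\{0\}$ is a holomorphic map inducing a non-constant map to $\PP^r$. Let $Y$ be the Zariski closure of the image, which is irreducible, and let $h=h_Y$. The space
\[
W_k=\{P(F): P\text{ a form of degree }k\}
\]
has dimension $h(k)$, and $h$ is non-decreasing. The {\it logarithmic Wronskian} of non-zero meromorphic functions $g_1,\ldots,g_a$ is
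\[
\Lambda(g_1,\ldots,g_a)=\det\left(g_i^{(l)}/g_i\right)_{1\leq i\leq a,\ 0\leq l\leq a-1}.
\]
It is unchanged when all the $g_i$ are multiplied by the same non-zero meromorphic function. We write $t^+=\max\{t,0\}$.

We need three statements. The first holds for any choice of the auxiliary degree.

\begin{proposition}
\label{wr}
Let $P_1,\ldots,P_q$ be forms of degrees $d_1,\ldots,d_q\geq 1$, not vanishing identically on $Y$, which define hypersurfaces in $N$-subgeneral position on $Y$. Let $u\geq\max_jd_j$ be an integer, let $a=h(u)$, and let $w$ be the Wronskian of a basis of $W_u$. Suppose that
\begin{equation}
\label{theta}
0<\theta\leq\min_j\frac{d_j\,h(u-d_j)}{h(u)},
\end{equation}
and put $\kappa=a\theta/N$.
\begin{enumerate}
\item[(a)] There are a constant $C>0$ and logarithmic Wronskians $\Lambda_1,\ldots,\Lambda_q$ of bases of $W_u$ such that, outside a discrete set,
\[
\frac{|w|\,\|F\|^{\kappa q-au}}{\prod_j|P_j(F)|^{\kappa/d_j}}\leq C\sum_{j=1}^q|\Lambda_j|.
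\]
\item[(b)] For every $c\in\Omega$,
\[
\ord_cw\geq\kappa\sum_{j=1}^q\frac{(\ord_cP_j(F)-a+1)^+}{d_j}.
\]
\end{enumerate}
\end{proposition}

The second controls the ratio in \eqref{theta} uniformly in $Y$. Part (a) is a weak form of Macaulay's bound \cite{Mac}.

\begin{lemma}
\label{hilb}
Let $h$ be the Hilbert function of a projective variety $Y$.
\begin{enumerate}
\item[(a)] If $Y\subset\PP^n$, then $h(k)/(k+1)^n$ is non-increasing for $k\geq0$.
\item[(b)] If $Y\subset Q_n$, then $h(k)/k^n$ is non-increasing for $k\geq1$.
\end{enumerate}
\end{lemma}

The third isolates the use of completeness. It is essentially contained in \cite{Fuj83,Fuj85}, but we include a proof.

\begin{proposition}
\label{compl}
Suppose that the metric $\|F\|\,|dz|$ on $\Omega$ is complete. Let $u\geq1$ and $a=h(u)$, and let $\Lambda_1,\ldots,\Lambda_q$ be logarithmic Wronskians of bases of $W_u$. Suppose that a real number $A$ and a subharmonic function $\psi\not\equiv-\infty$ satisfy
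\begin{equation}
\label{psiA}
e^{\psi}\|F\|^A\leq\sum_{j=1}^q|\Lambda_j|
\end{equation}
outside a discrete set. Then $A\leq a(a-1)$.
\end{proposition}

We first deduce the theorems from these statements.

\begin{proof}[Proof of Theorem \ref{defect}]
Let $n=m-2$ and $F=\partial x/\partial z$. The induced metric on $\Omega$ is a constant multiple of $\|F\|\,|dz|$, and it is complete. We have $Y\subset V\cap Q_n$.

Let $P_j$ define $D_j$, let $d_j=\deg P_j$, and let $\eta_j$ be admissible for $D_j$, with $\psi_j$ as in \eqref{adm}. For an integer $l\geq 1$ we have $l\min\{\nu,L\}\geq\min\{l\nu,L\}$. Hence \eqref{adm} remains true, with the same $\eta_j$, if we replace $(P_j,\psi_j)$ by $(P_j^l,l\psi_j)$. Taking $l=\lfloor d/d_j\rfloor$, we may assume that $d_j=t_jd$ with $\frac12<t_j\leq1$.

We choose $u=2d$. For $\frac12\leq t\leq1$ we have
\[
t(2-t)^2-1=(t-1)(t^2-3t+1)\geq0.
\]
Since $n\geq2$, Lemma \ref{hilb}(b) gives
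\[
\frac{d_j\,h(2d-d_j)}{h(2d)}\geq\frac{d}{2^n}\,t_j(2-t_j)^n\geq\frac{d}{2^n}.
\]
So Proposition \ref{wr} applies with $\theta=d/2^n$, and $a-1=h(2d)-1\leq L$. Put
\[
\psi=\log\frac{|w|}{C}+\kappa\sum_{j=1}^q\frac{\psi_j-\log|P_j(F)|}{d_j},\qquad A=\kappa\sum_{j=1}^q(1-\eta_j)-au.
\]
The function $\psi$ is subharmonic away from the zeros of the $P_j(F)$, and it is not identically $-\infty$. Near such a zero $c$,
\[
\psi(z)\leq\left(\ord_cw-\kappa\sum_{j=1}^q\frac{(\ord_cP_j(F)-L)^+}{d_j}\right)\log|z-c|+O(1).
\]
The coefficient of $\log|z-c|$ is non-negative by Proposition \ref{wr}(b). Thus $\psi$ is bounded above near $c$, and extends to a subharmonic function on $\Omega$.

As $\psi_j\leq\eta_jd_j\log\|F\|$, Proposition \ref{wr}(a) yields \eqref{psiA}. By Proposition \ref{compl}, we have $A\leq a(a-1)$. Therefore
\[
\sum_{j=1}^q(1-\eta_j)\leq\frac{N}{\theta}(u+a-1)\leq2^nN\left(2+\frac Ld\right).
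\]
Taking the infimum over each $\eta_j$ finishes the proof.
\end{proof}

Theorem \ref{main}(b) is the case $V=Q_{m-2}$, $N=m-1$, since an omitted hypersurface has defect $1$. We now prove the three auxiliary statements.

\begin{proof}[Proof of Proposition \ref{wr}]
Scale the $P_j$ so that $|P_j(y)|\leq\|y\|^{d_j}$ for all $y$, and put
\[
\lambda_j=\log\|F\|-\frac{1}{d_j}\log|P_j(F)|\geq0.
\]
No $N+1$ of the forms have a common zero on the compact set $Y$. Hence there is a constant which, at any given point, is exceeded by at most $N$ of the $\lambda_j$. It follows that
\begin{equation}
\label{summax}
\sum_{j=1}^q\lambda_j\leq N\max_j\lambda_j+O(1).
\end{equation}

The subspace $P_j(F)W_{u-d_j}$ of $W_u$ has dimension $b_j=h(u-d_j)$, and $d_jb_j\geq a\theta$. Extend a basis of this subspace to a basis $g_{j,1},\ldots,g_{j,a}$ of $W_u$, scaled so that its Wronskian is $w$. Let $\Lambda_j=w/\prod_ig_{j,i}$ be its logarithmic Wronskian. Every element of $W_k$ is $O(\|F\|^k)$, so for some constant $C'$,
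\[
\prod_{i=1}^a|g_{j,i}|\leq C'\|F\|^{au}e^{-d_jb_j\lambda_j}\leq C'\|F\|^{au}e^{-a\theta\lambda_j}.
\]
At a given point, use this for an index $j$ with $\lambda_j$ maximal. By \eqref{summax},
\[
|w|\,\|F\|^{-au}\exp\Big(\kappa\sum_{l=1}^q\lambda_l\Big)\leq C|\Lambda_j|,
\]
which proves (a).

For (b), let $\nu_j=\ord_cP_j(F)$. For $i\leq b_j$, the function $g_{j,i}$ and its first $a-1$ derivatives vanish at $c$ to order at least $(\nu_j-a+1)^+$. Thus, for every $j$,
\[
\ord_cw\geq b_j(\nu_j-a+1)^+\geq a\theta\,\frac{(\nu_j-a+1)^+}{d_j}.
\]
At most $N$ of the $\nu_j$ are non-zero. Summing over these indices gives (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{hilb}]
Let $B$ be a set of monomials in $y_1,\ldots,y_{n+1}$ which is closed under taking divisors, and let $B_k$ be its part of degree $k$. Then
\begin{equation}
\label{count}
(k+1)\,\#B_{k+1}=\sum_{y^\beta\in B_{k+1}}\sum_i\beta_i\leq\sum_{y^\alpha\in B_k}\sum_i(\alpha_i+1)=(k+n+1)\,\#B_k.
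\end{equation}
Indeed, a non-zero term indexed by $(\beta,i)$ equals the term indexed by $(\alpha,i)$, where $y^\alpha=y^\beta/y_i$.

Recall that $h(k)$ is the number of monomials of degree $k$ outside an initial ideal of the ideal of $Y$. These monomials form a set closed under taking divisors. In case (a), \eqref{count} gives
\[
h(k+1)\leq\Big(1+\frac{n}{k+1}\Big)h(k)\leq\Big(\frac{k+2}{k+1}\Big)^nh(k).
\]

In case (b), choose a monomial order for which $y_{n+2}^2$ is the leading term of the equation of $Q_n$. The monomials outside the initial ideal then form a set $B\cup y_{n+2}B'$, where $B$ and $B'$ are as above. Thus $h(k)=\#B_k+\#B'_{k-1}$. Applying \eqref{count} to both terms, we get, for $k\geq1$,
\[
h(k+1)\leq\Big(1+\frac nk\Big)h(k)\leq\Big(\frac{k+1}{k}\Big)^nh(k).\qedhere
\]
\end{proof}

For Proposition \ref{compl} we need an integrability lemma. Here $\Delta$ is the unit disc, $dS$ is Lebesgue measure, and $T(r,g)$ and $m(r,g)$ are Nevanlinna's characteristic and proximity functions.

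\begin{lemma}
\label{Lp}
Let $g\not\equiv0$ be meromorphic on $\Delta$, with $T(r,g)=O\big(\log\frac{2}{1-r}\big)$. Then for $l\geq1$ and $0<p<1$,
\[
\int_\Delta|(\log g)^{(l)}|^{p/l}\,dS<\infty.
\]
\end{lemma}

\begin{proof}
The integrand is locally integrable, so we need only consider circles $|z|=r$ with $\frac12\leq r<1$. Put $\rho=(1+r)/2$ and $B(r)=\frac{1}{1-r}\log\frac{2}{1-r}$. Differentiating the Poisson--Jensen formula gives, for $|z|=r$,
\[
|(\log g)^{(l)}(z)|\leq C\int_0^{2\pi}\frac{\big|\log|g(\rho e^{i\phi})|\big|}{|\rho e^{i\phi}-z|^{l+1}}\,d\phi+C\sum_c\frac{1}{|z-c|^l}.
\]
Here $c$ runs over the zeros and poles of $g$ in $|c|<\rho$, with multiplicity, and we have used $|\bar c/(\rho^2-\bar cz)|\leq1/|z-c|$.

The mean of $|\rho e^{i\phi}-z|^{-l-1}$ over $|z|=r$ is $O((1-r)^{-l})$. By the hypothesis on $T(r,g)$, the first term therefore has mean $O(B(r)^l)$, and the sum has $O(B(r))$ terms. The mean of $|z-c|^{-p}$ over the circle is bounded uniformly in $c$ and $r$. By concavity and subadditivity of $t\mapsto t^{p/l}$, the mean of $|(\log g)^{(l)}|^{p/l}$ is $O(B(r))$.

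Apply this with an exponent $p'\in(p,1)$ in place of $p$. By H\"older's inequality, the mean of $|(\log g)^{(l)}|^{p/l}$ is in fact $O(B(r)^{p/p'})$, and this is integrable in $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compl}]
Let $T(r)$ be the mean of $\log(\|F\|/\|F(0)\|)$ over $|z|=r$. After dividing a basis of $W_u$ by one of its members, we may write each $\Lambda_j$ as $\Lambda(g_1,\ldots,g_a)$ with $T(r,g_i)\leq uT(r)+O(1)$. If $\Omega=\CC$, the lemma on the logarithmic derivative \cite[Chs.~2, 3]{Hay} gives
\begin{equation}
\label{lld}
m(r,\Lambda_j)=o(T(r))
\end{equation}
outside a set of finite measure. (For rational $g_i$ we have $m(r,g_i^{(l)}/g_i)=O(1)$.) If $\Omega=\Delta$, it gives
\begin{equation}
\label{lld2}
m(r,\Lambda_j)=O\Big(\log^+T(r)+\log\frac{2}{1-r}\Big)
\end{equation}
outside a set of finite measure for $dr/(1-r)$.

Suppose that $A>a(a-1)$; note that $a\geq2$. The circle means of $\psi$ are finite and non-decreasing. Taking logarithms in \eqref{psiA} and averaging, we get
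\[
A\,T(r)\leq\sum_{j=1}^qm(r,\Lambda_j)+O(1),\qquad r\geq\tfrac12.
\]
If $\Omega=\CC$, then $T(r)\to\infty$ and this contradicts \eqref{lld}. So $\Omega=\Delta$, and \eqref{lld2} shows that $T(r)=O\big(\log\frac{2}{1-r}\big)$ outside the exceptional set. For $r$ near $1$, that set does not contain the interval $[r,(1+r)/2]$. As $T$ is non-decreasing, the estimate holds for all $r$.

Let $\sigma=a(a-1)/2$. The determinant $\Lambda(g_1,\ldots,g_a)$ is a polynomial in the functions $(\log g_i)^{(l)}$, $1\leq l\leq a-1$. It is homogeneous of weight $\sigma$ when $(\log g_i)^{(l)}$ is given weight $l$. Hence
\[
|\Lambda(g_1,\ldots,g_a)|^{1/\sigma}\leq C\sum_{i,l}|(\log g_i)^{(l)}|^{1/l}.
\]
Lemma \ref{Lp}, with $p=2\sigma/A<1$, shows that each $|\Lambda_j|^{2/A}$ is integrable. By \eqref{psiA}, the function $v=e^{\psi/A}$ satisfies
\[
\int_\Delta v^2\|F\|^2\,dS<\infty.
\]

By completeness, for each $R>0$ there is a compactly supported Lipschitz function $\chi$, equal to $1$ on the geodesic ball of radius $R$ about $0$, whose Euclidean gradient satisfies $|\nabla\chi|\leq\|F\|/R$. Since $v$ is non-negative and subharmonic, Caccioppoli's inequality gives
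\[
\int_\Delta\chi^2|\nabla v|^2\,dS\leq4\int_\Delta v^2|\nabla\chi|^2\,dS\leq\frac{4}{R^2}\int_\Delta v^2\|F\|^2\,dS.
\]
Letting $R\to\infty$, we see that $v$ is constant. The function $|z|v$ is also subharmonic and is at most $v$, so it too is constant. Hence $v\equiv 0$, contrary to $\psi\not\equiv-\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}(a)}

A closed subscheme $Z\subset\PP^r$ is {\it $k$-normal} if every section of $\OO_Z(k)$ is the restriction of a form of degree $k$. Suppose that $k\geq2$, and that $Z$ is a smooth rational curve or a finite scheme which is $(k-1)$-normal. Then $H^i(\II_Z(k-i))=0$ for all $i>0$. By Mumford's regularity theorem \cite[Theorem 1.8.3]{Laz},
\begin{equation}
\label{reg}
Z\text{ is $k$-normal and }\II_Z(k)\text{ is globally generated.}
\end{equation}

The main step is the following existence result. Put
\[
e_n(k)=\frac2n\binom{k+n-1}{n-1}.
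\]

\begin{proposition}
\label{curves}
Let $n\geq2$ and $k\geq1$. For every integer $e$ with $1\leq e\leq e_n(k)$, the quadric $Q_n$ contains a smooth $k$-normal rational curve of degree $e$.
\end{proposition}

Such a curve must satisfy $ke+1\leq H_n(k)$, so the range of $e$ is asymptotically the largest possible. To arrange general position we use an elementary lemma.

\begin{lemma}
\label{gp}
Let $p_1,\ldots,p_s$ be distinct points of $\PP^r$. For each $i$, let $\Sigma_i$ be a linear system of hypersurfaces with set-theoretic base locus $\{p_i\}$, and let $U_i\subset\Sigma_i$ be a non-empty Zariski open subset. Then one can choose $r$ members of each $U_i$ so that the resulting $rs$ hypersurfaces are in general position.
\end{lemma}

\begin{proof}
We choose the hypersurfaces one at a time, preserving two conditions. First, any $t\leq r+1$ of them meet in pure dimension $r-t$, where dimension $-1$ means that the intersection is empty. Second, those taken from $U_i$ contain no $p_{i'}$ with $i'\neq i$.

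Suppose that the next one is to come from $U_i$. At most $r-1$ of the earlier hypersurfaces pass through $p_i$, so $\{p_i\}$ is not an irreducible component of any intersection of them. A general member of $U_i$ therefore contains none of these finitely many components, and no $p_{i'}$ with $i'\neq i$. Both conditions are preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a), assuming Proposition \ref{curves}]
Let $n=m-2$ and $e=\lfloor e_n(d-1)\rfloor$. Let $C\subset Q_n\subset\PP^{m-1}$ be a smooth $(d-1)$-normal rational curve of degree $e$. An isomorphism $\PP^1\to C$ is given by a vector $\varphi=(\varphi_1,\ldots,\varphi_m)$ of polynomials without common zero, with $\max_i\deg\varphi_i=e$ and $\sum_i\varphi_i^2=0$.

We now follow the classical construction of Voss \cite{Vos}. Choose distinct points $c_1,\ldots,c_{e+2}\in\CC$, and put
\[
\omega=\frac{\varphi(z)\,dz}{(z-c_1)\cdots(z-c_{e+2})}.
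\]
This vector of forms is holomorphic and nowhere zero on $M_0=\PP^1\setminus\{c_1,\ldots,c_{e+2}\}$, including at $\infty$. It has a simple pole at each $c_i$, so the metric $\|\omega\|$ is complete on $M_0$. Thus $x=\operatorname{Re}\int\omega$ is a complete conformal minimal immersion of the universal covering of $M_0$. It is non-flat and pseudo-algebraic of genus $0$. The image of its Gauss map is $C\setminus\{p_1,\ldots,p_{e+2}\}$, where $p_i\in C$ is the image of $c_i$.

Let $\Sigma_i$ be the linear system of forms $P$ of degree $d$ for which $P(\varphi(z))$ is a constant multiple of $(z-c_i)^{de}$. It includes the forms vanishing on $C$, which generate $\II_C(d)$ by \eqref{reg}. Since $C$ is $d$-normal, it also includes a form with $P(\varphi(z))=(z-c_i)^{de}$. Hence the base locus of $\Sigma_i$ is $\{p_i\}$.

As $C$ is smooth and $\II_C(d)$ is globally generated, some member of $\Sigma_i$ is smooth at $p_i$. By Bertini's theorem, the smooth members not containing $C$ form a non-empty open set $U_i$. Each of them meets $C$ only at $p_i$, and so is omitted by the Gauss map. Lemma \ref{gp} now provides $(m-1)(e+2)$ such hypersurfaces in general position. Finally,
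\[
(m-1)(e+2)\geq(m-1)\,e_n(d-1)\geq\frac{2(m-1)}{n!}\,d^{n-1}=\gamma_md^{m-3}.\qedhere
\]
\end{proof}

We turn to Proposition \ref{curves}. For $n\geq3$, the quadric $Q_n$ is a rational homogeneous variety with $H_2(Q_n,\mathbb Z)=\mathbb Z$. By \cite{Tho,KP}, the moduli space $\overline M_{0,0}(Q_n,e)$ of stable maps of genus $0$ and degree $e$ is irreducible. In particular, maps with domain $\PP^1$ are dense in it.

For a stable map $f:X\to Q_n$ of genus $0$ and $k\geq0$, we have $H^1(X,f^*\OO(k))=0$. The spaces $H^0(X,f^*\OO(k))$ therefore form a vector bundle in any family. Consequently, being a closed embedding with $k$-normal image is an open condition.

\begin{lemma}
\label{move}
Let $n\geq3$ and $e\geq2$. If $Q=Q_n$ contains a smooth $k$-normal rational curve of degree $e$, then it contains such a curve $C$ with $H^1(C,T_Q(-1)|_C)=0$.
\end{lemma}

\begin{proof}
By irreducibility and semicontinuity, it suffices to find one stable map $f$ of genus $0$ and degree $e$ with $H^1(f^*T_Q(-1))=0$. We have $T_Q(-1)=\mathcal L^\perp/\mathcal L$, where $\mathcal L=\OO_Q(-1)\subset\OO_Q^{n+2}$.

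Consider the conic cut out by a non-degenerate three-dimensional subspace $U\subset\CC^{n+2}$. On this conic, $\mathcal L^\perp/\mathcal L$ is the sum of the trivial bundle with fiber $U^\perp$ and the self-dual line bundle $(\mathcal L^\perp\cap U)/\mathcal L$. It is therefore trivial. On a line, $\mathcal L^\perp/\mathcal L$ has a filtration with quotients $\OO(1)$, $\OO^{n-2}$, and $\OO(-1)$, so its $H^1$ vanishes.

If $e$ is even, take a cover of the conic by $\PP^1$ of degree $e/2$. If $e$ is odd, take a cover of degree $(e-1)/2$ and attach a line at one point. In this case the kernel of the restriction of $f^*T_Q(-1)$ to the line is $\OO_{\PP^1}(-1)^n$, and again $H^1$ vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curves}]
We use induction on $n$ and $k$. If $n=2$, then $e\leq k+1$. A smooth curve of type $(1,e-1)$ on $Q_2=\PP^1\times\PP^1$ is rational, and it is $k$-normal because $H^1(\OO(k-1,k-e+1))=0$. If $k=1$, then $e\leq2$, and we take a line or a conic.

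Let $n\geq3$ and $k\geq2$. If $e\leq e_n(k-1)$, we conclude by induction and \eqref{reg}. Otherwise, put
\[
e'=\lfloor e_n(k-1)\rfloor\geq2,\qquad e''=e-e'\geq1.
\]
We claim that
\begin{equation}
\label{num}
e''\leq e_{n-1}(k)\qquad\text{and}\qquad ke''+e'\leq H_{n-1}(k).
\end{equation}
For the first inequality, note that $e_{n-1}(k)\geq e_{n-1}(2)=n$, so that
\[
e''\leq e_n(k)-e_n(k-1)+1=\Big(1-\frac1n\Big)e_{n-1}(k)+1\leq e_{n-1}(k).
\]
For the second, we use $k\,e_n(k)=2\binom{k+n-1}{n}$ and $n\geq 3$ to get
\begin{align*}
ke''+e'=ke-(k-1)e'&\leq k\,e_n(k)-(k-1)e_n(k-1)+k-1\\
&=2\binom{k+n-2}{n-1}+k-1\\
&\leq2\binom{k+n-2}{n-1}+\binom{k+n-2}{n-2}=H_{n-1}(k).
\end{align*}

Write $Q=Q_n$. By induction and Lemma \ref{move}, there is an embedding $f:\PP^1\to Q$ of degree $e'$ with $(k-1)$-normal image and $H^1(f^*T_Q(-1))=0$. Let $\Pi=\{\ell=0\}$ be a general hyperplane. Then $Q'=Q\cap\Pi$ is a smooth quadric of dimension $n-1$, and $f^{-1}(\Pi)$ consists of distinct points $z_1,\ldots,z_{e'}$.

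Since $H^1(f^*T_Q(-\sum_iz_i))=0$, the space of morphisms $\PP^1\to Q$ is smooth at $f$, and evaluation at $z_1,\ldots,z_{e'}$ is a submersion to $Q^{e'}$ there. By a small deformation of $f$, we can therefore move the points $p_i=f(z_i)$ to arbitrary nearby points of $Q'$. The image $C'$ remains smooth and $(k-1)$-normal, and it meets $\Pi$ transversally in exactly these $e'$ points.

By \eqref{num} and induction, $Q'$ contains a smooth $k$-normal rational curve $C''$ of degree $e''$. As $Q'$ is homogeneous, we may assume that $p_1\in C''$. Again by \eqref{num},
\[
\dim H^0(Q',\II_{C''}(k))=H_{n-1}(k)-ke''-1\geq e'-1.
\]
Keep $p_1$ fixed and move $p_2,\ldots,p_{e'}$ to general nearby points of $Q'$. They then lie outside $C''$ and impose independent conditions on this space. Thus $C''\cup\{p_2,\ldots,p_{e'}\}$ is $k$-normal.

The reduced curve $X=C'\cup C''$ has degree $e$ and arithmetic genus $0$, and its only singularity is a node at $p_1$. We show that it is $k$-normal. Let $s\in H^0(\OO_X(k))$. After subtracting a form of degree $k$, we may assume that $s$ vanishes on $C''$ and at all the $p_i$. Then $s|_{C'}=\ell s'$ with $s'\in H^0(\OO_{C'}(k-1))$, and $s'$ is the restriction of a form $P$. The section $s-\ell P$ vanishes on both components of $X$, and hence is zero.

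Finally, the inclusion $X\to Q$ is a stable map, so it is a limit of maps with domain $\PP^1$. By openness, such a nearby map is an embedding with $k$-normal image.
\end{proof}

\section{Proof of Theorem \ref{main}(c) and Theorem \ref{smt}}

Both results follow from Proposition \ref{wr}, with $u$ only slightly larger than $d$.

\begin{proof}[Proof of Theorem \ref{main}(c)]
By part (a), only the upper bound is needed. Put $n=m-2$ and $N=m-1$. Consider a non-flat pseudo-algebraic surface over $\overline M\setminus E$, of genus $g'\leq g$, whose Gauss map omits hypersurfaces $D_1,\ldots,D_q$ of degree $d$ in general position. The Gauss map descends and extends to $\overline G:\overline M\to Q_n$. Let $e=\deg\overline G{}^*\OO(1)\geq 1$ and $s=\#E$.

The vector of forms $(\partial x_i)$ has no zero or pole on $\overline M\setminus E$. By completeness, it has a pole at every point of $E$. Hence $e\geq2g'-2+s\geq s-2$. Each divisor $\overline G{}^*D_j$ has degree $de$ and is supported in $E$. There are at most $Ns$ pairs $(j,c)$ with $c$ in the support of $\overline G{}^*D_j$. In particular,
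\begin{equation}
\label{qs}
q\leq Ns\leq N(e+2).
\end{equation}

Fix $\tau>0$ and put $u=d+\lceil\tau d\rceil$. By Lemma \ref{hilb}(b), condition \eqref{theta} holds with $\theta=d(\tau/(1+\tau))^n$. The local Wronskians $w$ glue to a non-zero section of
\[
\overline G{}^*\OO(au)\otimes K_{\overline M}^{a(a-1)/2},
\]
a line bundle of degree at most $aue+ga^2$. Applying Proposition \ref{wr}(b) in coordinate discs and summing over $E$, we obtain
\[
\frac{a\theta}{Nd}\,(qde-Nsa)\leq aue+ga^2.
\]
Since $s\leq e+2$ and $a\leq H_n(u)$, this gives
\begin{equation}
\label{qbound}
q\leq\frac{NH_n(u)}{d}\left(1+\frac{2+g(1+1/\tau)^n}{e}\right)+\frac{Nu}{\theta}.
\end{equation}

Let $d\to\infty$. If $e\leq\sqrt d$, then $q=O(\sqrt d)=o(d^{n-1})$ by \eqref{qs}. If $e>\sqrt d$, then \eqref{qbound} gives $q\leq((1+\tau)^n+o(1))\gamma_md^{n-1}$, because $u/\theta$ is bounded. Both estimates are uniform in the surface. The result follows on letting $\tau\to0$.
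\end{proof}

\begin{proof}[Proof of Theorem \ref{smt}]
Let $F$ be a reduced representation of $f$, and let $P_j$ define $D_j$. Replacing $P_j$ by a power does not increase $N_f^{[L]}(r,D_j)/d_j$ for $r\geq 1$. So we may assume that $d/2<d_j\leq d$.

Define $\tau>0$ by $(1+\tau)^n=1+\epsilon$, and put $k=\lfloor\tau d\rfloor$ and $u=d+k$. By Lemma \ref{hilb}(a),
\[
\frac{d_j\,h(u-d_j)}{h(u)}\geq\frac d2\cdot\frac{h(k)}{h(u)}\geq\frac d2\Big(\frac{k+1}{d+k+1}\Big)^n\geq\frac d2\Big(\frac{\tau}{1+\tau}\Big)^n.
\]
We apply Proposition \ref{wr} with $N=n$ and with $\theta$ equal to the last quantity. Note that
\[
a\leq\binom{d+k+n}{n}\leq(1+\tau)^n\binom{d+n}{n},
\]
so $a\leq L$.

Take logarithms in Proposition \ref{wr}(a) and average over $|z|=r$. We use Jensen's formula and \eqref{lld}, whose proof did not involve completeness. Outside a set of finite measure, we get
\[
(\kappa q-au)\,T_f(r)\leq\kappa\sum_{j=1}^q\frac{N_f(r,D_j)}{d_j}-N(r,1/w)+o(T_f(r)).
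\]
By Proposition \ref{wr}(b), the right-hand side is at most
\[
\kappa\sum_{j=1}^q\frac{N_f^{[L]}(r,D_j)}{d_j}+o(T_f(r)).
\]
Divide by $\kappa$. Since $au/\kappa=nu/\theta$, the theorem holds with
\[
C(n,\epsilon)=2n(1+\tau)(1+1/\tau)^n.\qedhere
\]
\end{proof}

\section{Examples}

The first two examples show how the problem changes between $\RR^3$ and $\RR^4$.

\begin{example}
\label{ex3}
We have $q_3(d)=8$ for every $d\geq2$. Indeed, every plane curve meets the conic $Q_1$, and by \cite{Fuj88} the Gauss map omits at most four points of $Q_1$. At most two curves of a family in general position pass through each of these points, so $q_3(d)\leq8$. Conversely, the conic is $(d-1)$-normal. The construction in the proof of Theorem \ref{main}(a), with $C=Q_1$ and $e=2$, gives $8$ omitted curves.
\end{example}

\begin{example}
Let $d\geq2$. On the universal covering of $\PP^1\setminus\{z^{d+2}=1\}$, put
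\[
x=\operatorname{Re}\int\big(1+z^d,\ i(1-z^d),\ z-z^{d-1},\ i(z+z^{d-1})\big)\frac{dz}{z^{d+2}-1}.
\]
This is a complete minimal surface in $\RR^4$. Under a suitable identification $Q_2\cong\PP^1\times\PP^1$, the closure of its Gauss image is the graph of $z\mapsto z^{d-1}$. This curve has degree $d$ and is $(d-1)$-normal. By the proof of Theorem \ref{main}(a), the Gauss map omits $3d+6$ smooth surfaces of degree $d$ in general position in $\PP^3$.
\end{example}

We finish by showing that the truncation level in Theorem \ref{smt} is asymptotically optimal.

\begin{example}
\label{extrunc}
Let $n,d\geq2$ and $L_0=\binom{d+n-1}{n}=\frac{d}{d+n}\binom{d+n}{n}$. The map
\[
\varphi(z)=\big(1:z:z^{d+1}:\cdots:z^{(d+1)^{n-1}}\big)
\]
embeds $\CC$ in $\PP^n$ and has degree $e=(d+1)^{n-1}$. Distinct monomials of degree $d$ pull back to distinct powers of $z$, so no hypersurface of degree at most $d$ contains the image.

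The forms of degree $d-1$ thus pull back to a space of dimension $L_0$. Choose distinct points $c_1,\ldots,c_q\in\CC^*$ at which the Wronskian of this space does not vanish. The image $Z_j$ of the divisor $L_0[c_j]$ is then a $(d-1)$-normal finite scheme. By \eqref{reg}, the hypersurfaces of degree $d$ containing $Z_j$ have $\varphi(c_j)$ as their only base point. By Lemma \ref{gp}, we can choose such hypersurfaces $D_j=\{P_j=0\}$ in general position.

Let $f(t)=\varphi(\exp t)$, so that $T_f(r)=er/\pi+O(1)$, and let $L<L_0$. A non-zero root of $P_j(\varphi(z))$ of multiplicity $\nu$ contributes $\min\{\nu,L\}\,r/\pi+O(1)$ to $N_f^{[L]}(r,D_j)$. This polynomial has degree at most $de$, and its root $c_j$ has multiplicity greater than $L$. Therefore
\[
N_f^{[L]}(r,D_j)\leq(de-1)\,r/\pi+O(1).
\]
An inequality as in Theorem \ref{smt}, with this $L$ and some constant $C$, would give $(q-C)e\leq q(de-1)/d$, that is, $q\leq Cde$. Since $q$ is arbitrary, no constant depending only on $n$ and $d$ will do.
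\end{example}

\end{document}
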